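\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\Chow}{\operatorname{Chow}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\con}{\mathrm{con}}\newcommand{\eps}{\varepsilon}
\newcommand{\hM}{\widehat M}
\title{Wasserstein Completions of K\"ahler Cycle Spaces\\ for All Transport Exponents}
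\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an irreducible compact family of analytic cycles in a compact K\"ahler
manifold.  We determine the intrinsic $W_q$ completion of its generic locus for
every $1\le q\le\infty$.  For finite $q$ it is the normalization of $X$, as Yang
proved for $q=2$ in projective space.  If the cycles have multiplicity at most
$k$, the optimal H\"older exponent relative to the inner distance of the
parameter space is $\min\{1/k,\,2/(q(k-1))\}$, with a necessary logarithmic
factor at $q=2k/(k-1)$.  For $q=\infty$ the completion is instead the
normalization of the closure of the conormal cycles; smooth conics are completed
by the variety of complete conics.  As a consequence, each connected component of
the Barlet space is compact for every inner $W_q$ distance.
\end{abstract}

\medskip\noindent\textbf{Keywords.} Optimal transport; Barlet space; metric
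completion; conormal cycle; subanalytic geometry.

\medskip\noindent\textbf{MSC 2020.} Primary 49Q22, 32G10; Secondary 14C05, 32B20, 53D10.

\section{Introduction}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n$.  The
normalized volume of an analytic cycle is a probability measure on $M$.  When the
cycle moves with normal velocity $N_t$, this measure has Wasserstein speed
\begin{equation}\label{eq:intro-speed}
  |\dot\mu_t|_{W_q}=\|N_t\|_{L^q(\mu_t)},\qquad 1\le q\le\infty .
\end{equation}
For $M=\PP^n$ and $q=2$, Yang \cite{Yang} showed that this length completes the
generic locus of a family of cycles to the normalization of the family, with a
H\"older estimate.  We find the completion for all $M$ and $q$, and for finite
$q$ the best general modulus of continuity.

Fix $0\le m<n$, and let $\cC_m(M)$ be the Barlet space of nonzero effective
$m$-cycles.  Let
\[
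  X\subset\cC_m(M),\qquad \nu:Y\longrightarrow X
\]
be an irreducible compact analytic subset of positive dimension and its
normalization.  On an admissible Zariski-open set $B\subset X_{\rm reg}$
(Definition~\ref{def:admissible}), the speed \eqref{eq:intro-speed} defines a
length distance $d_q$.  No smoothness or reducedness of the cycles is required.

On a compact complex space $T$, let $h_T$ be a distance that is locally
bi-Lipschitz to the Euclidean distance of local embeddings, for instance a
chordal distance if $T$ is projective.  Let $\ell_X$ be the length distance of
$h_X$, and let $\ell_Y(y,y')$ be the infimum of the $h_X$-lengths of
$\nu\circ\gamma$ over paths $\gamma$ from $y$ to $y'$ in $Y$.  Whitney regularity
of compact subanalytic sets \cite[Section~6]{BiMi} gives
\begin{equation}\label{eq:whitney}
  \ell_Y\le C h_Y^{\kappa}
\end{equation}
for some $\kappa>0$, and $\kappa=1$ if $Y$ is smooth.

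Let $k$ bound the multiplicity of every cycle of $X$ at every point of $M$.  Such
a bound exists because the volume is fixed; in $\PP^n$ the degree is one such
bound.  Put $q_k=2k/(k-1)$, with $q_1=\infty$, and
\[
 \psi_{q,k}(\delta)=
 \begin{cases}
  \delta^{1/k}, & 1\le q<q_k,\\
  \delta^{1/k}\bigl(\log(\mathrm e+1/\delta)\bigr)^{1/q}, & q=q_k<\infty,\\
  \delta^{2/(q(k-1))}, & q_k<q<\infty .
 \end{cases}
\]

\begin{theorem}[Sharp metric normalization]\label{thm:main}
Let $1\le q<\infty$.
\begin{enumerate}
\item The identity of $B$ extends to a homeomorphism from $Y$ onto the completion
of $(B,d_q)$.  The resulting metric $\bar d_q$ on $Y$ is compact, geodesic, and
independent of $B$.
\item There is $C<\infty$ such that
\begin{equation}\label{eq:modulus}
  \bar d_q(y,y')\le C\,\psi_{q,k}\bigl(\ell_Y(y,y')\bigr)\qquad(y,y'\in Y).
\end{equation}
\item For every $k\ge2$ there is a surface $X\subset\Chow_{1,k}(\PP^2)$ for which
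\eqref{eq:modulus} fails if $\psi_{q,k}$ is replaced by any function that is
$o(\psi_{q,k})$ at $0$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are proved in Section~\ref{sec:normalization}, and part (3) in
Section~\ref{sec:models}.  For $k\ge2$ the exponent tends to zero as
$q\to\infty$, and at the endpoint the boundary itself can change.  A cycle $C$ has a
conormal cycle $\Lambda(C)$, of dimension $n-1$, in $\hM=\PP(T^*M)$.  Let
\[
  X^{\con}\subset\cC_{n-1}(\hM)
\]
be the closure of the set of conormal cycles of generic members of $X$, and let
$Y^{\con}$ be its normalization.

\begin{theorem}[Conormal completion]\label{thm:conormal}
Let $B$ be conormally admissible (Definition~\ref{def:conormal}); every
sufficiently small dense Zariski-open set qualifies.  The identity of $B$ extends
to a homeomorphism
\[
  Y^{\con}\cong\widehat{(B,d_\infty)} .
\]
The resulting metric $\bar d_\infty$ is compact, geodesic, independent of $B$,
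and bounded by $Ch_{Y^{\con}}^\beta$ for some $C,\beta>0$.  The distance
$d_\infty$ is also the length distance of the Hausdorff metric on supports.
\end{theorem}

This is proved in Section~\ref{sec:conormal}.  For example, the smooth conics in
$\PP^2$ have completion $\PP^5$ for every finite $q$, and the blow-up of $\PP^5$
along the Veronese surface for $q=\infty$; see Corollary~\ref{cor:conics}.

For finite $q$, lengths along the boundary are still computed by the measures.

\begin{theorem}[Length identity]\label{thm:length}
If $1\le q<\infty$ and $\gamma$ is a continuous path in $Y$, then its
$\bar d_q$-length equals the $W_q$-length of $t\mapsto\mu_{\nu(\gamma(t))}$.
\end{theorem}

For a connected compact analytic set $X\subset\cC_m(M)$, possibly reducible, let
$W_q^{\rm in}$ be the infimum of the $W_q$-lengths of continuous paths in $X$
with given endpoints.  By Theorem~\ref{thm:length}, $W_q^{\rm in}=\bar d_q$ when
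$X$ is normal and $q<\infty$.

\begin{corollary}[Compactness]\label{cor:compact}
Let $X\subset\cC_m(M)$ be a connected compact analytic set, for instance a
connected component.  For every $1\le q\le\infty$, the distance $W_q^{\rm in}$ is
finite and induces the usual compact topology of $X$.  It satisfies
$W_q^{\rm in}\le C\psi_{q,k}(\ell_X)$ for $q<\infty$, and
$W_\infty^{\rm in}\le Ch_X^\beta$ for some $\beta>0$.
\end{corollary}

In particular, the space $P_{n,d}$ of degree-$d$ hypersurfaces in $\PP^n$ is
compact for all $q$.  The bound $W_q^{\rm in}\le Ch^{1/d}$, whose exponent cannot
be increased \cite{Yang}, holds on it for all $q<2d/(d-1)$.  The optimality in
Theorem~\ref{thm:main} refers to the class of all families of multiplicity at
most $k$.  We do not determine the best exponent of the particular family
$P_{n,d}$ when $q\ge2d/(d-1)$.

\subsection{Proof outline}

Nearby points of $B$ are joined by paths from one subanalytic family.  After
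boundedly many cuts, each path extends holomorphically to a rhombus.  Over the
rhombus, the sheets of the cycles are roots of polynomials of degree at most $k$
with boundedly many branch points.  Cauchy's inequality then places the normal
velocity in weak $L^{q_k}$.  Independently, the $W_\infty$-length is bounded in
any subanalytic family of paths.  Interpolating between these two bounds
produces $\psi_{q,k}$.

For $q=\infty$, the normal velocity becomes a holomorphic section of the contact
line bundle on the conormal cycle.  A mean value inequality bounds its supremum
by the $W_2$ speed of that cycle, to which Theorem~\ref{thm:main} applies.
Conversely, an integration by parts shows that integrals over the conormal cycle
are $d_\infty$-Lipschitz.

\subsection{Relation to previous work}

Inner Wasserstein distances on $P_{n,d}$ were introduced by
Antonini--Cavalletti--Lerario \cite{ACL}, who proved compactness for $q$ close
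to $1$.  Our starting point is Yang's paper \cite{Yang}.  For $M=\PP^n$ and $q=2$
it contains Theorem~\ref{thm:main}(1), Theorem~\ref{thm:length}, and a H\"older
bound governed by singularity exponents of Chow forms and by a resolution.  It
also gives compactness of $P_{n,d}$, with exponent $1/d$, for $q\le2$.  Its main
tool is a K\"ahler potential for the quadratic metric, which we do not use.  From
\cite{Yang} we take the admissible loci, the first variation formula, the
argument separating normalization branches, the use of a \L{}ojasiewicz
inequality to descend H\"older bounds, and the plan of proving the length
identity stratum by stratum.

On Barlet spaces of compact K\"ahler manifolds, Cavalletti--Cecchi--Lerario
\cite{CCL} proved that $W_2^{\rm in}$ is finite, complete, and geodesic.  For an
irreducible component containing smooth reduced cycles, they constructed a
$1$-Lipschitz surjection from the Weil--Petersson completion onto the component.
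Theorem~\ref{thm:main} identifies this surjection with the normalization map, and
Corollary~\ref{cor:compact} adds compactness and a modulus of continuity.

Several techniques come from other subjects.  Lemma~\ref{lem:talweg} adapts
Kurdyka's argument with a definable curve of extremal gradients \cite{Ku98}.
Complexified subanalytic cells are developed much further in \cite{BN}, and
distances are estimated by averaging over paths in \cite{GGZ,Yang}.  The exponent
$q_k$ occurs in the integrability theory of multivalued maps \cite{Sp}; its
counterpart for one real parameter is the exponent $k/(k-1)$ of \cite{PR}.  Our
integration by parts is Rumin's construction \cite{Ru}, applied to normal cycles
in \cite{BB}.  For conormal varieties and their degenerations, see \cite{Kl}.

\subsection{Organization}

Section~\ref{sec:speed} computes the $W_q$ speed and gives a criterion for
identifying completions.  Sections~\ref{sec:normalization} and~\ref{sec:length}
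treat finite $q$.  Section~\ref{sec:conormal} treats $q=\infty$ and compactness.
Section~\ref{sec:models} contains the two plane curve models.

\section{Resolved \texorpdfstring{$W_q$}{Wq} geometry}\label{sec:speed}

We recall some facts about cycle spaces \cite{Barlet75,BM,Fujiki}.  The topology
of $\cC_m(M)$ is that of weak convergence of currents, and its connected
components are compact.  For $s\in X$, write $C_s$ for the cycle and $|C_s|$ for
its support.  The number $V=\int_{C_s}\omega^m$ is constant, and
\[
  s\longmapsto\mu_s=V^{-1}\,\omega^m\wedge[C_s]
\]
is continuous and injective.  The graph
$G=\{(s,x):x\in|C_s|\}\subset X\times M$ is analytic.  Its irreducible components
$G_i$ have dimension $\dim X+m$ and dominate $X$.  There are integers $a_i>0$ such
that $C_s=\sum_ia_i[G_{i,s}]$ on a dense Zariski-open set, where $G_{i,s}$ is the
reduced fiber.

Finally, let $U\times U'\subset\C^m\times\C^{n-m}$ be a polydisc, relatively
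compact in a chart of $M$, such that $|C_{s_0}|$ misses
$\overline U\times\partial U'$.  We call it \emph{adapted} to $C_{s_0}$.  For $s$
near $s_0$, the part of $C_s$ in $U\times U'$ is a branched cover of $U$ of
constant degree.  Its fiber over $z$, as a point of a symmetric power of $U'$,
depends holomorphically on $(s,z)$.

\begin{definition}[Admissible locus]\label{def:admissible}
A \emph{resolved presentation} over an open set $U\subset X_{\rm reg}$ consists of
a proper holomorphic submersion $p:Z\to U$, a holomorphic map $e:Z\to M$, and a
locally constant function $a:Z\to\mathbb Z_{>0}$.  We require that
$e:Z_b\to|C_b|$ be bimeromorphic and that $C_b=e_*(a[Z_b])$ for all $b\in U$.  A
dense Zariski-open set $B\subset X_{\rm reg}$ is \emph{admissible} if such
presentations exist locally on $B$.
\end{definition}

\begin{lemma}\label{lem:exist}
Admissible loci exist.
\end{lemma}
\begin{proof}
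Let $Z$ be the disjoint union of resolutions of the $G_i$, with weights $a_i$.
The map $Z\to G$ is an isomorphism over a dense Zariski-open set.  The remaining
part of $Z$ has dimension less than $\dim X+m$, so its generic fiber over $X$ has
dimension less than $m$.  By the theorems of Remmert and Sard, $Z\to X$ is a
submersion over a dense Zariski-open subset of $X_{\rm reg}$.  Take $B$ so that
these two conditions and $C_s=\sum a_i[G_{i,s}]$ hold on it.
\end{proof}

Fix an admissible $B$ and regard it also as a subset of $Y$.

\subsection{Normal velocity and speed}

Let $G^\circ$ be the Zariski-open set of points of $G$ over $B$ at which $G$ is
smooth and $G\to B$ is a submersion.  It contains $(b,x)$ whenever $x$ has a
single preimage in $Z_b$ and $e|_{Z_b}$ is immersive there.  Thus $G^\circ_b$ is
open, dense, and of full measure in $|C_b|$.  For $v\in T_bB$ and
$x\in G_b^\circ$, let $N_v(x)$ be the unique vector orthogonal to $T_x|C_b|$ such
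that $(v,N_v(x))$ is tangent to $G$.  Equivalently, it is the shortest $\xi$ with
$(v,\xi)\in T_{(b,x)}G$.  It is complex linear in $v$.  Set
\[
  F_q(v)=\|N_v\|_{L^q(\mu_b)},\qquad
  d_q(b,c)=\inf_\gamma\int F_q(\dot\gamma)\,dt,
\]
where $\gamma$ runs over Lipschitz paths from $b$ to $c$ in $B$.  Since $N_v$ is
continuous, $F_\infty(v)=\sup_{G_b^\circ}|N_v|$.

\begin{proposition}\label{prop:speed}
Let $1\le q\le\infty$.
\begin{enumerate}
\item $F_q$ is locally bounded on $TB$, and continuous if $q<\infty$.
\item $W_q(\mu_b,\mu_c)\le d_q(b,c)$.
\item If $c_j=b+t_jv_j$ in a chart, with $t_j\downarrow0$ and $v_j\to v$, then
$\liminf_j W_q(\mu_b,\mu_{c_j})/t_j\ge F_q(v)$.
\end{enumerate}
Hence a Lipschitz path in $B$ has $W_q$-length $\int F_q(\dot\gamma)\,dt$.  For
$q=\infty$, this is also the Hausdorff length of the path of supports.
\end{proposition}
\begin{proof}
In a resolved presentation, lift vectors $v$ to fields $H_v$ along $Z_b$ by a
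smooth connection.  Then $N_v$ is the normal part of $de(H_v)$, so it is locally
uniformly bounded.  The density $|N_v|^qe^*\omega^m|_{Z_b}$ is jointly continuous
at points where $e|_{Z_b}$ is immersive, and tends to zero at all other points.
This gives (1).

For $\varphi\in C^\infty(M)$, Cartan's formula gives
\[
 d\Bigl(\int\varphi\,d\mu_b\Bigr)(v)
 =\frac1V\int_{Z_b}a\,\iota_{H_v}e^*(d\varphi\wedge\omega^m)
 =\int d\varphi(N_v)\,d\mu_b .
\]
Indeed, the tangential part of $de(H_v)$ contributes zero for degree reasons, and
$\iota_{N_v}\omega$ vanishes on the complex tangent space.  Along a Lipschitz
path, $(\mu_{\gamma(t)},N_{\dot\gamma(t)})$ therefore solves the continuity
equation with a bounded Borel field.  Embed $M$ in a Euclidean space.  By the
superposition principle \cite[Theorem~8.2.1]{AGS}, the $\mu_{\gamma(t)}$ are the
time marginals of a probability measure on integral curves of this field.
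Coupling the endpoints of these curves and applying Minkowski's inequality
proves (2).

For (3), observe that
$W_q(\mu_b,\mu_c)\ge\|\dist(\cdot,|C_c|)\|_{L^q(\mu_b)}$.  Near a point
$(b,x)\in G^\circ$ the supports form a smooth family of submanifolds, so
$\dist(x,|C_{c_j}|)/t_j\to|N_v(x)|$.  Now apply Fatou's lemma, or take the
supremum if $q=\infty$.  The Hausdorff distance lies between
$\sup_{|C_b|}\dist(\cdot,|C_c|)$ and $W_\infty(\mu_b,\mu_c)$, which proves the
last assertion.
\end{proof}

\subsection{A completion criterion}

\begin{lemma}\label{lem:completion}
Let $d$ be the length pseudodistance of a continuous field of seminorms on a
dense Zariski-open set $B\subset X_{\rm reg}$.  Passing to a smaller dense
Zariski-open set changes neither $d$ nor the completion.  Suppose that
\begin{enumerate}
\item[(i)] $d(b_j,c_j)\to0$ whenever $b_j,c_j\in B$ have a common limit in $Y$;
\item[(ii)] the continuous functions on $X$ that are $d$-Lipschitz on $B$
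separate the points of $X$.
\end{enumerate}
Then the identity of $B$ extends to a homeomorphism from $Y$ onto the completion
of $(B,d)$, and this completion is geodesic.
\end{lemma}
\begin{proof}
Because the seminorms are continuous, a path can be smoothed and moved off an
analytic set of real codimension at least two with an arbitrarily small change of
length.  The smaller open set is also $d$-dense.  This proves the first
assertion.

By (i), the identity extends to a continuous map $\Phi$ from $Y$ to the
completion.  Its image is compact and dense, so $\Phi$ is onto.  Let $y\ne y'$.
As $\nu$ is finite, $y$ has an open neighborhood $U$ with $y'\notin\overline U$
and $\nu(y)\notin\nu(\partial U)$.  By (ii) and compactness, there are $\eps>0$
and finitely many continuous functions $f_i$ on $X$, each $1$-Lipschitz on $B$,
such that $\max_i|f_i\circ\nu-f_i(\nu(y))|\ge\eps$ on $\partial U$.  A path in
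$B$ from a point close to $y$ to a point close to $y'$ crosses $\partial U$, so
its length is at least $\eps/2$.  Thus $\Phi$ is injective, and hence a
homeomorphism.  The completion is a compact length space, so it is geodesic.
\end{proof}

\section{Metric normalization for finite exponents}\label{sec:normalization}

Fix $s_0\in X$.  Embed a neighborhood of $s_0$ as an analytic subset of a
neighborhood of a closed ball $\overline\Omega\subset\C^L$ centered at $s_0$.  Let
$\Omega'$ be the concentric ball of half the radius.  Embed $M$ real analytically
in a Euclidean space.

\emph{Definable} will mean globally subanalytic.  The parts of $X$, $B$, $G$,
and $G^\circ$ over $\Omega$ are definable.  We use three standard properties
\cite{vdDM}.  A point can be chosen definably in each member of a definable
family of nonempty sets.  The discrete members of a definable family have bounded
cardinality.  The functions in a definable family of one-variable functions are
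$C^1$ and monotone between boundedly many points.

\subsection{Definable paths and their complexification}

\begin{lemma}\label{lem:talweg}
Let $(\gamma_\lambda)$ be a definable family of $C^1$ curves in $X\cap\Omega$,
each lying in $B$ for all but finitely many times.  Then
$\sup_\lambda\int F_\infty(\dot\gamma_\lambda)\,dt<\infty$.
\end{lemma}
\begin{proof}
The function $\min\{|\xi|_{\rm Eucl}:(v,\xi)\in T_{(b,x)}G\}$ is definable and
uniformly comparable to $|N_v(x)|$.  We can therefore choose
$x_\lambda(t)\in G^\circ_{\gamma_\lambda(t)}$, definably in $(\lambda,t)$, with
\[
 F_\infty(\dot\gamma_\lambda(t))\le C\,|N_{\dot\gamma_\lambda(t)}(x_\lambda(t))| .
\]
Wherever $x_\lambda$ is differentiable, $(\dot\gamma_\lambda,\dot x_\lambda)$ is
tangent to $G$, so the right side is at most $C|\dot x_\lambda|$.  Each Euclidean
coordinate of $x_\lambda$ is uniformly bounded and is monotone between boundedly
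many points.  Hence $\int|\dot x_\lambda|\,dt$ is uniformly bounded.
\end{proof}

For $t\in\C$ put $\varrho(t)=\min\{\re t,1-\re t\}$.  For $0<\eta\le1$ let
\[
  D_\eta=\{t\in\C:|\im t|<\eta\,\varrho(t)\},
\]
an open rhombus with diagonal $(0,1)$.  A map on $D_\eta$ with bounded derivative
extends continuously to the closure.

\begin{lemma}\label{lem:complexify}
There are a finite partition of $B\cap\Omega'$, constants $C,\eta,\delta_0>0$,
and a definable family $\cF$ of holomorphic maps $D_\eta\to X\cap\Omega$ with the
following property.  If $b,c$ lie in the same piece and $|b-c|\le\delta_0$, they
are joined by a concatenation of at most $C$ paths $\phi|_{[0,1]}$, where
\[
  \phi\in\cF,\qquad \phi([0,1])\subset B,\qquad
  \sup_{D_\eta}|\phi'|\le C|b-c|\le1 .
\]
\end{lemma}
\begin{proof}
A bounded definable set is a finite disjoint union of L-regular cells
\cite{Ku92,KP}.  In suitable orthonormal coordinates, such a cell is built one
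variable at a time by taking a graph, or the band between two graphs, of
definable $C^1$ functions with bounded differential.  Partition $B\cap\Omega'$ in
this way.

Each cell $\Pi$ carries a definable family of $C|b-c|$-Lipschitz paths
$\gamma_{b,c}:[0,1]\to\Pi$ from $b$ to $c$.  This follows by induction.  For a
graph, lift the path in the base.  For a band, lift it keeping the relative
height between the two graphs constant, and finish with a vertical segment.

Write $\lambda=(b,c)$, and let $f(\lambda,t)$ be a real coordinate of
$\gamma_\lambda(t)$ or of $\dot\gamma_\lambda(t)$.  The preparation theorem
\cite[Th\'eor\`eme~1]{LR}, see also \cite{CM}, partitions the domain of $f$ into
finitely many definable cells.  On each cell whose fibers are open intervals
$I_\lambda$, it gives
\[
 f(\lambda,t)=a_0(\lambda)|t-\vartheta(\lambda)|^{r_0}\,
 u\bigl(a_1(\lambda)|t-\vartheta(\lambda)|^{r_1},\ldots,
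        a_l(\lambda)|t-\vartheta(\lambda)|^{r_l}\bigr).
\]
Here the $a_i$ and $\vartheta$ are definable, $r_i\in\mathbb Q$, and
$\vartheta(\lambda)\notin I_\lambda$.  The argument of $u$ stays in a compact
set, near which $u$ is analytic and nonzero.

If $\re t\in I_\lambda$ and $|\im t|<\eta\dist(\re t,\partial I_\lambda)$, then
$(t-\vartheta)/(\re t-\vartheta)$ lies within $\eta$ of $1$.  Each monomial thus
extends holomorphically to this rhombus, and changes by a factor $1+O(\eta)$
between $\re t$ and $t$.  For small $\eta$, independent of $\lambda$, we obtain a
holomorphic extension of $f$ that is definable in $(\lambda,t)$ and satisfies
$|f(\lambda,t)|\le C|f(\lambda,\re t)|$.

Take a common refinement for all the coordinates.  On each of the boundedly many
resulting intervals, $\gamma_\lambda$ extends to a holomorphic map from the
rhombus into $\C^L$, with derivative at most $C|b-c|$.  For small $\delta_0$ the
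image lies in $\Omega$, and then in $X$ by the identity theorem.  Rescale each
interval to $(0,1)$.
\end{proof}

\subsection{A weak-type estimate for the normal velocity}

We now specify how small $\Omega$ must be.  Fix $x\in|C_{s_0}|$ and coordinates
centered at $x$.  A generic linear projection $z:\C^n\to\C^m$ has kernel meeting
the tangent cone of $|C_{s_0}|$ only at $0$.  It then admits arbitrarily small
adapted polydiscs centered at $x$, whose covering degree is the multiplicity of
$C_{s_0}$ at $x$ \cite[Section~11]{Ch}.  Choose finitely many such projections
whose forms $dz_1\wedge\dots\wedge dz_m$ span $\bigwedge^m(\C^n)^*$.  Near $x$,
the restriction of $\omega^m$ to any complex $m$-plane is then bounded by a
constant times the sum of the pullbacks of the Euclidean volume form of $\C^m$.

Cover $|C_{s_0}|$ by finitely many such neighborhoods and shrink $\Omega$.  We
obtain finitely many polydiscs $U_\alpha\times U'_\alpha$, with coordinates
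$(z_\alpha,w_\alpha)$, that have the following two properties over $X\cap\Omega$.
\begin{enumerate}
\item[(P1)] On $|C_s|\cap(U_\alpha\times U_\alpha')$, each coordinate
$w_{\alpha l}$ is a root of a monic polynomial $P_{\alpha l}(s,z_\alpha;\cdot)$ of
degree at most $k$.  Its coefficients are holomorphic near
$\overline\Omega\times\overline U_\alpha$.
\item[(P2)] For $b\in B$ and a Borel set $E\subset G_b^\circ$, let $E_\alpha$ be
the set of points of $E\cap(U_\alpha\times U_\alpha')$ at which $z_\alpha$ is a
local coordinate system on $|C_b|$.  Then
$\mu_b(E)\le C\sum_\alpha\mathcal L^{2m}(z_\alpha(E_\alpha))$.
\end{enumerate}
The coefficients in (P1) are the elementary symmetric functions of the sheets,
extended locally from $X$ to $\C^L$.  Property (P2) is the area formula for covers
of degree at most $k$.

Apply Lemma~\ref{lem:complexify} to this $\Omega$.  Consider $\phi\in\cF$ with
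$\phi([0,1])\subset B$ and $|\phi'|\le\delta\le1$.  The set
$\phi^{-1}(X\setminus B)$ is discrete and definable, hence finite, and we ignore
it in integrals.  For $r=2^{-j}$ with $j\ge1$, put
\[
 D(r)=\{t\in D_{\eta/2}:r/2<\varrho(t)\le r\},\qquad
 dm_r=r^{-2}\,dA|_{D(r)},\qquad \sigma=(\delta r)^{1/k},
\]
where $dA$ is the area measure.  The mass of $m_r$ is bounded, and
$\dist(D(r),\partial D_\eta)\ge c_0r$ for some $c_0>0$.  All constants below are
independent of $\phi$, $\delta$, and $r$.

\begin{proposition}\label{prop:weak}
If $k\ge2$, then for every $\lambda>0$
\begin{equation}\label{eq:weak}
 \int\mu_{\phi(t)}\bigl\{r|N_{\phi'(t)}|>\lambda\bigr\}\,dm_r(t)
 \le C\min\bigl\{1,(\sigma/\lambda)^{q_k}\bigr\}.
\end{equation}
\end{proposition}
\begin{proof}
Fix $\alpha$ and $z\in U_\alpha$.  Let $\Sigma_{\alpha,z}$ be the set of
$t\in D_\eta$ at which, for some $l$, the number of distinct roots of
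$P_{\alpha l}(\phi(t),z;\cdot)$ is less than its maximum over $D_\eta$.  This is
a proper analytic subset of $D_\eta$, so it is discrete.  It depends definably on
$(\phi,z)$, and therefore
\begin{equation}\label{eq:count}
  \#\Sigma_{\alpha,z}\le C .
\end{equation}

Let $t_0\in D(r)\setminus\Sigma_{\alpha,z}$ and
$r'=\min\{c_0r,\dist(t_0,\Sigma_{\alpha,z})\}$.  On the disc $|t-t_0|<r'$, the
distinct roots of $P_{\alpha l}(\phi(t),z;\cdot)$ are holomorphic functions of
$t$.  By (P1), each root $w(t)$ satisfies
$|P_{\alpha l}(\phi(t_0),z;w(t))|\le C\delta r'$.  So $w(t)$ lies within
$C(\delta r')^{1/k}$ of one of the at most $k$ roots at $t_0$.  The image of $w$
is connected, and thus has diameter at most $C(\delta r')^{1/k}$.  Cauchy's
inequality gives
\[
  r|w'(t_0)|\le C\sigma\,(r/r')^{1-1/k}.
\]

Suppose that $x\in G^\circ_{\phi(t_0)}$ lies over $z$ in the polydisc, and that
$z_\alpha$ is a local coordinate system on $|C_{\phi(t_0)}|$ at $x$.  Then $G$ is
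locally a graph over $B\times U_\alpha$.  Keeping $z$ fixed lifts $\phi$ to a
holomorphic curve in $G$ through $(\phi(t_0),x)$, whose coordinates
$w_{\alpha l}$ are roots as above.  Since the normal velocity is the shortest
lift,
\[
  r|N_{\phi'(t_0)}(x)|\le C\sigma\,(r/r')^{1-1/k}.
\]

Let $\lambda\ge C_1\sigma$, with $C_1$ large.  Then
$r|N_{\phi'(t_0)}(x)|>\lambda$ forces $r'<c_0r$, and so
\[
  \dist(t_0,\Sigma_{\alpha,z})\le Cr(\sigma/\lambda)^{k/(k-1)} .
\]
By \eqref{eq:count}, for each $z$ such points $t_0$ fill an area of at most
$Cr^2(\sigma/\lambda)^{q_k}$.  Now (P2) and Fubini's theorem give
\eqref{eq:weak}.  For $\lambda<C_1\sigma$ the estimate holds because $m_r$ has
bounded mass.
\end{proof}

\subsection{The modulus of continuity}

Fix $q<\infty$ and write $\psi=\psi_{q,k}$.  There is $\beta>0$ such that
\begin{equation}\label{eq:psi}
 \psi(r\delta)\le Cr^\beta\psi(\delta)\quad(r\le1),\qquad
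 \psi(r\delta)\le r\psi(\delta)\quad(r\ge1).
\end{equation}

\begin{proposition}\label{prop:cell}
If $b,c$ lie in the same piece of the partition of $B\cap\Omega'$ and
$|b-c|\le\delta_0$, then $d_q(b,c)\le C\psi(|b-c|)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:complexify} and \eqref{eq:psi}, it suffices to show that
$d_q(\phi(0),\phi(1))\le C\psi(\delta)$ for $\phi$ as above.  If $k=1$, the
polynomials in (P1) are linear.  Then $|N_{\phi'}|\le C\delta$, and the path
$\phi|_{[0,1]}$ suffices.  Let $k\ge2$ and $f_q(t)=F_q(\phi'(t))$.  We claim that
\begin{equation}\label{eq:dyadic}
  \int rf_q\,dm_r\le C\psi(\delta r).
\end{equation}

For $q<q_k$, integrating \eqref{eq:weak} against $\lambda^{q-1}d\lambda$ gives
$\int(rf_q)^q\,dm_r\le C\sigma^q$, which implies the claim.

Let $q\ge q_k$, and recall that $q_k>2$.  The set $D(r)$ has height at most $r$.
Lemma~\ref{lem:talweg}, applied to the horizontal segments of $D_\eta$, therefore
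gives $\int rf_\infty\,dm_r\le C$.  Hence the sets
\[
 E_0=\{rf_\infty\le1\},\qquad E_i=\{2^{i-1}<rf_\infty\le2^i\}\quad(i\ge1)
\]
satisfy $m_r(E_i)\le C2^{-i}$.  Over $E_i$ we have $r|N_{\phi'}|\le2^i$, so
\eqref{eq:weak} yields
\[
 \int_{E_i}(rf_q)^q\,dm_r
 \le C\Bigl(\sigma^q+\sigma^{q_k}\!\int_\sigma^1\lambda^{q-q_k-1}d\lambda\Bigr)
   +C\sigma^{q_k}\!\int_1^{2^i}\lambda^{q-3}\,d\lambda
 \le C\,2^{i(q-2)}\psi(\delta r)^q .
\]
Here we used $\sigma^{q_k}=(\delta r)^{2/(k-1)}\le\psi(\delta r)^q$.  For
$q=q_k$, the integral over $[\sigma,1]$ supplies the logarithm.  By H\"older's
inequality,
\[
 \int_{E_i}rf_q\,dm_r\le C\,2^{-i(1-1/q)}\,2^{i(1-2/q)}\psi(\delta r)
 =C\,2^{-i/q}\psi(\delta r).
\]
Summing over $i$ proves \eqref{eq:dyadic}.

For $|h|<\eta/2$ consider the Lipschitz path
$\gamma_h(t)=\phi(t+ih\varrho(t))$, $0\le t\le1$.  It joins $\phi(0)$ to
$\phi(1)$, and it lies in $B$ for all but finitely many $h$.  The map
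$(t,h)\mapsto t+ih\varrho(t)$ has Jacobian $\varrho(t)$.  Thus, by
\eqref{eq:dyadic} and \eqref{eq:psi},
\[
 \int_{-\eta/2}^{\eta/2}\int_0^1F_q(\dot\gamma_h)\,dt\,dh
 \le2\int_{D_{\eta/2}}\frac{f_q}{\varrho}\,dA
 \le C\sum_{j\ge1}\psi(2^{-j}\delta)\le C\psi(\delta).
\]
Some $\gamma_h$ contained in $B$ therefore has length at most $C\psi(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Since $F_q$ is locally bounded, $d_q$ is continuous on $B\times B$.
Proposition~\ref{prop:cell} thus extends to the closures of the pieces in $B$.  If
a connected set is covered by $J$ relatively closed sets, any two of its points
are linked by a chain of at most $J$ steps, each within one of these sets.
Consequently,
\begin{equation}\label{eq:connected}
  d_q(b,c)\le C\psi(\delta)
\end{equation}
whenever $b,c$ lie in a connected subset of $B\cap\Omega'$ of diameter at most
$\delta\le\delta_0$.  Finitely many balls $\Omega'$ cover $X$.  So there is
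$\delta_1>0$ such that \eqref{eq:connected} holds in every connected subset of $B$
of $h_X$-diameter at most $\delta\le\delta_1$.

Let $b,c\in B$ and $\ell_Y(b,c)<\delta\le\delta_1$.  Thickening a path gives a
connected open set $U\subset Y$ that contains $b,c$ and whose image in $X$ has
diameter less than $\delta$.  Since $Y$ is normal, $U\cap B$ is connected.
Therefore $d_q(b,c)\le C\psi(\ell_Y(b,c))$ whenever $\ell_Y(b,c)<\delta_1$.

With \eqref{eq:whitney}, this gives condition (i) of Lemma~\ref{lem:completion}.
Condition (ii) holds for the functions $s\mapsto\int\varphi\,d\mu_s$ with
$\varphi\in C^\infty(M)$, because $W_1\le W_q\le d_q$.  This proves (1).
Estimate \eqref{eq:modulus} follows by continuity when $\ell_Y<\delta_1$, and
from the boundedness of $\bar d_q$ otherwise.
\end{proof}

\section{Global length formula}\label{sec:length}

Fix $q<\infty$ and write $\mu_y=\mu_{\nu(y)}$.  By continuity,
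$W_q(\mu_y,\mu_{y'})\le\bar d_q(y,y')$.  We prove the reverse inequality to first
order along strata, and then pass to arbitrary paths.

\subsection{Distances along strata}

Fix a resolution $\rho:R\to Y$, and let $T\subset Y$ be an irreducible analytic
subset of positive dimension.  Some smooth dense Zariski-open set $S\subset T$ has
the following two properties.  First, $\nu|_S$ is a local biholomorphism into an
admissible locus of $\nu(T)$.  Second, $\rho$ has local holomorphic sections over
$S$.  For the latter, apply generic smoothness to a resolution of a component of
$\rho^{-1}(T)$ that dominates $T$.  By induction on dimension, $Y$ is a finite
disjoint union of points and of such strata $S$.  Let $F_q^S$ be the speed of the
family $\nu(T)$, pulled back to $S$.

\begin{lemma}\label{lem:stratum}
Every point of $S$ has a coordinate ball in $S$ on which
\[
  \bar d_q(y,y')\le\max_{0\le t\le1}F_q^S(\phi'(t)),\qquad
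  \text{where }\phi(t)=y+t(y'-y).
\]
\end{lemma}
\begin{proof}
Choose the ball so that a section $\varsigma$ of $\rho$ maps it into a compact
subset of a chart of $R$, lying over one chart $\Omega$ of $X$.  For small
$\eta>0$, the map $\phi$ is holomorphic near the rectangle $Q=[0,1]+i[0,\eta]$.
Put
\[
 \phi_j=\rho\circ(\varsigma\circ\phi+\eps_j),
\]
where the vectors $\eps_j\to0$ are chosen so that $\phi_j(0)\in B$.  Then
$\phi_j\to\phi$ uniformly, and $\phi_j(t)\in B$ for all but finitely many
$t\in Q$.  Let $N_j(t)$ be the normal velocity of $\phi_j$.  Let $N(t)$ be that of
$\phi$, computed in the stratum.  The maps $\nu\circ\phi_j$ belong to one
definable family, so Lemma~\ref{lem:talweg} gives
\begin{equation}\label{eq:supbound}
  \sup_j\int_Q\|N_j(t)\|_{L^\infty}\,dA<\infty .
\end{equation}

We claim that, for every continuous $g:[0,\infty)\to\R$ with $g(u)=o(u^2)$ at
infinity,
\begin{equation}\label{eq:varifold}
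 \int_Q\int g(|N_j|)\,d\mu_{\phi_j(t)}\,dA\longrightarrow
 \int_Q\int g(|N|)\,d\mu_{\phi(t)}\,dA .
\end{equation}
Let $\cG_j$ and $\cG$ be the $(m+1)$-cycles swept out by these families, in a
neighborhood of $Q\times M$ in $\C\times M$.  In adapted polydiscs they are
branched covers in the variables $(t,z)$ with uniformly converging fibers, so
$\cG_j\to\cG$ as currents.  By Wirtinger's theorem their volume measures converge
weakly.  The limit gives no mass to $\partial Q\times M$.  Reshetnyak's continuity
theorem \cite[Theorem~2.39]{AFP} now gives convergence of the integrals over
$Q\times M$ of every continuous function of the point and the tangent plane.

The Jacobian $J$ of the projection to $\C$ is such a function.  Almost everywhere
the tangent plane of $\cG_j$ is the orthogonal sum of the tangent plane of the
fiber and $\C(1,N_j)$, so $J=(1+|N_j|^2)^{-1}$; likewise on $\cG$.  The function
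$J\,g\bigl(\sqrt{J^{-1}-1}\bigr)$ extends continuously to $J=0$.  Integrating it
and using the coarea formula proves \eqref{eq:varifold}.

Let $K$ bound $|N|$ over $Q$, and write $|N_j|=\min\{|N_j|,K\}+u_j$.  By
\eqref{eq:varifold}, $\int_Q\|u_j\|_{L^1}\,dA\to0$.  H\"older's inequality and
\eqref{eq:supbound} give
\[
 \int_Q\|u_j\|_{L^q}\,dA
 \le\Bigl(\int_Q\|u_j\|_{L^1}\,dA\Bigr)^{1/q}
    \Bigl(\int_Q\|N_j\|_{L^\infty}\,dA\Bigr)^{1-1/q}\longrightarrow0 .
\]
Applying \eqref{eq:varifold} to $g(u)=\min\{u,K\}^q$, and H\"older's inequality
once more, we find
\[
 \limsup_j\int_QF_q(\phi_j')\,dA\le\eta\max_QF_q^S(\phi').
\]
The integral on the left is at least
$\int_0^\eta\bar d_q(\phi_j(ih),\phi_j(1+ih))\,dh$.  Let $j\to\infty$, divide by
$\eta$, and let $\eta\to0$.
\end{proof}

\subsection{Arbitrary paths}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Working in finitely many charts, we refine each stratum into finitely many
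definable real $C^1$ submanifolds $S'$ such that $F_q^S$ is a norm on every
tangent space of $S'$.  This is possible by induction on dimension.  Indeed, the
condition $N_v=0$ is definable.  Suppose that the points of a definable
submanifold at which some nonzero tangent vector satisfies it had nonempty
interior.  Definable choice would give a nonvanishing $C^1$ field of such vectors
on an open subset.  By Proposition~\ref{prop:speed}(2), $\mu_y$ would be constant
along its integral curves.  This is impossible, because $y\mapsto\mu_y$ has finite
fibers.

Lemma~\ref{lem:stratum} and Proposition~\ref{prop:speed}(1),(3), applied to the
family $\nu(T)$, now give
\begin{equation}\label{eq:ratio}
 \lim_{S'\ni y'\to y}\frac{\bar d_q(y,y')}{W_q(\mu_y,\mu_{y'})}=1
 \qquad(y\in S',\ \dim S'>0).
\end{equation}

Suppose that $\mu_\gamma$ has finite $W_q$-length $L$.  On an interval where
$\mu_\gamma$ is constant, so is $\gamma$, again by finiteness of the fibers.  We
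may thus reparametrize so that $\gamma:[0,L]\to Y$ is continuous and $\mu_\gamma$
is $1$-Lipschitz.  Put $f(t)=\bar d_q(\gamma(0),\gamma(t))$.  The Borel sets
$E=\gamma^{-1}(S')$, including those of the point strata, form a finite partition
of $[0,L]$.  By \eqref{eq:ratio}, $f|_E$ has pointwise Lipschitz constant at most
one at every point of $E$.  Hence the outer measure of $f(E)$ is at most
$\mathcal L^1(E)$.  Since $f([0,L])\supset[0,f(L)]$, summing gives $f(L)\le L$.

Applying this to subpaths shows that the $\bar d_q$-length of $\gamma$ is at most
its $W_q$-length.  The opposite inequality follows from $W_q\le\bar d_q$.
\end{proof}

\section{Conormal completion}\label{sec:conormal}

\subsection{The conormal family}

Let $\pi:\hM\to M$ be the bundle of lines in the holomorphic cotangent bundle.
It is a compact K\"ahler manifold; fix a K\"ahler form $\widehat\omega$.  Its
contact form $\theta$ is the holomorphic one-form with values in
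$\mathcal O_{\hM}(1)$ given at $(x,[\xi])$ by $\xi\circ d\pi$.  For the natural
Hermitian metric, $|\theta(H)|=|\xi(d\pi H)|/|\xi|$.

For an irreducible analytic set $A\subsetneq M$, let $\Lambda(A)$ be the closure
of
\[
  \{(x,[\xi]):x\in A_{\rm reg},\ \xi|_{T_xA}=0\}.
\]
It is irreducible of dimension $n-1$, and $\theta$ vanishes on its tangent
spaces.  Extend $\Lambda$ additively to cycles.

\begin{definition}\label{def:conormal}
An admissible locus $B$ is \emph{conormally admissible} if the family
$\Lambda(C_b)$ of cycles in $\hM$ also has resolved presentations locally on $B$.
\end{definition}

For example, this holds if all the cycles $C_b$, $b\in B$, are smooth and reduced.

\begin{lemma}\label{lem:conormal}
There are an irreducible compact analytic set $X^{\con}\subset\cC_{n-1}(\hM)$ and
an admissible $B_0\subset X$ such that $b\mapsto\Lambda(C_b)$ maps $B_0$
biholomorphically onto an admissible locus of $X^{\con}$.  The inverse map extends
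to a holomorphic surjection $Y^{\con}\to X$.
\end{lemma}
\begin{proof}
Consider the triples $(b,x,[\xi])$ with $(b,x)\in G_i\cap G^\circ$ and
$\xi|_{T_x|C_b|}=0$.  Let $g_1,\ldots,g_r$ be local generators of the ideal of
$G$.  The condition on $\xi$ says that $\xi$ and the differentials of the $g_j$
along $M$ span a space of dimension at most $n-m$.  This condition is analytic on
$X\times\hM$.  So the closure $\Lambda_i$ of our set of triples is an irreducible
analytic set of dimension $\dim X+n-1$.  The points added in the closure form a
set of smaller dimension, and hence the generic fiber of $\Lambda_i\to X$ is
$\Lambda([G_{i,s}])$.

By geometric flattening \cite{Barlet80}, the generic fibers of a surjection
between irreducible compact complex spaces define a meromorphic map to the cycle
space.  Thus $b\mapsto\Lambda(C_b)$ is holomorphic on a dense Zariski-open set,
and the closure $\Gamma\subset X\times\cC_{n-1}(\hM)$ of its graph is a compact
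modification of $X$.  Let $X^{\con}$ be the image of $\Gamma$ in the second
factor.

Let $c_1$ be a Chern form of $\mathcal O_{\hM}(1)$.  Over a regular point of $A$,
the fiber of $\Lambda(A)$ is a linear space.  Therefore
\[
  \int_{\Lambda}\pi^*\varphi\wedge c_1^{\,n-m-1}=\int_{C_s}\varphi
\]
for all smooth $(m,m)$-forms $\varphi$ and generic $(s,\Lambda)\in\Gamma$.  By
continuity this holds on all of $\Gamma$, so $\Lambda$ determines $s$.  The map
$\Gamma\to X^{\con}$ is thus a holomorphic bijection, hence finite and
bimeromorphic, and both spaces have normalization $Y^{\con}$.  It remains to apply
Lemma~\ref{lem:exist} to $X$ and to $X^{\con}$, and to shrink.
\end{proof}

\subsection{Contact estimates}

Let $B$ be conormally admissible.  Let $F_2^\Lambda(v)$ be the $L^2$ norm of the
normal velocity $N_v^\Lambda$ of the family $\Lambda(C_b)$ in
$(\hM,\widehat\omega)$.

\begin{proposition}\label{prop:contact}
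The function $F_\infty$ is continuous on $TB$.  There is a constant $C$ such that
\begin{equation}\label{eq:upper}
  F_\infty(v)\le CF_2^\Lambda(v)\qquad(v\in TB).
\end{equation}
For every smooth real $(2n-2)$-form $\varphi$ on $\hM$ there is $C_\varphi$ such
that
\begin{equation}\label{eq:lower}
  \Bigl|d\Bigl(\int_{\Lambda(C_b)}\varphi\Bigr)(v)\Bigr|
  \le C_\varphi F_\infty(v)\qquad(v\in TB).
\end{equation}
\end{proposition}
\begin{proof}
Let $p:Z\to U$, $e:Z\to\hM$, and $a$ be a resolved presentation of the conormal
family.  The form $e^*\theta$ vanishes on the fibers of $p$.  So, for $v\in T_bB$,
\[
  s_v=\theta(de(H))
\]
does not depend on the lift $H$ of $v$.  Lifts can locally be taken holomorphic.
Hence $s_v$ is a holomorphic section of $e^*\mathcal O_{\hM}(1)$ on $Z_b$, and it
depends continuously on $v\in TB$.  Moreover $|s_v|\le C|N^\Lambda_v|$ almost
everywhere.

The map $(p,\pi\circ e)$ sends $Z$ into $G$.  Suppose that $\zeta\in Z_b$ and
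$e(\zeta)=(x,[\xi])$ with $x\in G_b^\circ$.  Then $d\pi\,de(H)$ equals $N_v(x)$
modulo $T_x|C_b|$, and so $|s_v(\zeta)|=|\xi(N_v(x))|/|\xi|$.  Such points
$\zeta$ are dense in $Z_b$, and every conormal direction at every
$x\in G^\circ_b$ occurs.  Therefore
\begin{equation}\label{eq:max}
  F_\infty(v)=\max_{Z_b}|s_v| .
\end{equation}
Since $p$ is a proper submersion, $F_\infty$ is continuous.

\smallskip
\emph{Proof of \eqref{eq:upper}.}
If $n=1$, the fiber $Z_b$ is a finite set of fixed cardinality and the claim is
clear.  Let $r=n-1\ge1$.  We use Lelong's monotonicity argument, which we recall to
show that the constant is independent of $b$.  Let $e|_{Z_b}$ be immersive at
$\zeta$.  By compactness of $\hM$, the point $e(\zeta)$ is the center of a
coordinate ball of radius $2$ on which $\mathcal O_{\hM}(1)$ is trivial and all
metrics are uniformly comparable to the flat ones.  On the preimage of this ball
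in $Z_b$, let $u$ be the squared modulus of $s_v$ in the trivialization.  It is
smooth and plurisubharmonic.  Put $f=|e|^2$ and $\beta=i\partial\bar\partial f$,
so that
\[
  i\partial f\wedge\bar\partial f\wedge\beta^{r-1}\le\frac fr\,\beta^r .
\]
Fix a smooth nonincreasing function $g$, equal to $1$ near $0$ and to $0$ on
$[1,\infty)$.  For $0<\tau\le1$ set
\[
 I(\tau)=\tau^{-r}\int u\,g(f/\tau)\,\beta^r,\qquad
 \chi(t)=\int_t^\infty g(t'/\tau)\,dt' .
\]
The function $\chi$ is convex and nonnegative, and $\chi(f)$ has compact support.
Hence
\begin{align*}
 \frac{\tau^{r+1}}r\,I'(\tau)
 &=\int u\Bigl(\chi'(f)+\frac fr\chi''(f)\Bigr)\beta^r\\
 &\ge\int u\,i\partial\bar\partial\chi(f)\wedge\beta^{r-1}
 =\int\chi(f)\,i\partial\bar\partial u\wedge\beta^{r-1}\ge0 .
\end{align*}
The sheet through $\zeta$ gives $\liminf_{\tau\to0}I(\tau)\ge c\,u(\zeta)$, where
$c>0$ depends only on $g$ and $r$.  The conormal cycles have constant volume, so
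\[
 |s_v(\zeta)|^2\le C\,I(1)\le C\int_{Z_b}|s_v|^2\,e^*\widehat\omega^{\,r}
 \le CF_2^\Lambda(v)^2 .
\]
By density and \eqref{eq:max}, this proves \eqref{eq:upper}.

\smallskip
\emph{Proof of \eqref{eq:lower}.}
Let $\mathbb S\subset T^*M$ be the unit sphere bundle.  It is a principal circle
bundle $\varpi:\mathbb S\to\hM$ of real dimension $4n-1$.  The map
$\xi\mapsto\re\xi$ identifies it with the real cosphere bundle, so
$\alpha=\re\xi\circ d(\pi\varpi)$ is a real contact form.  Choose a connection
form $\alpha_0$ with integral one on the fibers of $\varpi$, and put
$\Xi_0=\varpi^*\varphi\wedge\alpha_0$.

The bundle $\ker\alpha$ is symplectic of rank $4n-2$.  Wedging with $d\alpha$ is
therefore an isomorphism from $(2n-2)$-forms to $2n$-forms on it.  As in
\cite{Ru}, choose a smooth $(2n-2)$-form $\Xi_1$ such that
$d\Xi_0+d\alpha\wedge\Xi_1$ vanishes on $\ker\alpha$.  Then
\[
  \Xi=\Xi_0+\alpha\wedge\Xi_1\quad\text{satisfies}\quad d\Xi=\alpha\wedge\Xi_2
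\]
for a smooth form $\Xi_2$ on $\mathbb S$, which does not depend on $b$.

Let $\widetilde Z=Z\times_{\hM}\mathbb S$, with projection
$\tilde e:\widetilde Z\to\mathbb S$.  Its fibers $\widetilde Z_b$ are closed
oriented manifolds on which $\tilde e^*\alpha$ vanishes.  Integration along the
circles gives
\[
 \int_{\Lambda(C_b)}\varphi=\int_{\widetilde Z_b}a\,\tilde e^*\Xi_0
 =\int_{\widetilde Z_b}a\,\tilde e^*\Xi .
\]
If $\widetilde H$ lifts $v$, then by Cartan's formula the derivative of this
integral in the direction $v$ is
\[
 \int_{\widetilde Z_b}a\,\iota_{\widetilde H}\tilde e^*(\alpha\wedge\Xi_2)
 =\int_{\widetilde Z_b}a\,\alpha(d\tilde e\,\widetilde H)\,\tilde e^*\Xi_2 .
\]
Here $|\alpha(d\tilde e\,\widetilde H)|\le|s_v|\le F_\infty(v)$.  For the
connection metric on $\mathbb S$, the weighted volume of $\tilde e(\widetilde Z_b)$
is a fixed multiple of the volume of $\Lambda(C_b)$, which is independent of $b$.
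This proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conormal}]
Since $F_\infty$ is continuous, the first assertion of
Lemma~\ref{lem:completion} allows us to replace $B$ by $B\cap B_0$.  It also gives
independence of $B$.  Regard $B$ as an admissible locus of $X^{\con}$, with
quadratic length distance $d_2^\Lambda$.  By \eqref{eq:upper},
$d_\infty\le Cd_2^\Lambda$.  Theorem~\ref{thm:main} and \eqref{eq:whitney},
applied to $X^{\con}\subset\cC_{n-1}(\hM)$, give
$d_\infty\le Ch_{Y^{\con}}^\beta$.  So condition (i) of
Lemma~\ref{lem:completion} holds for $X^{\con}$.  The functions
$\Lambda\mapsto\int_\Lambda\varphi$ are continuous on $X^{\con}$ and separate its
points.  They are $d_\infty$-Lipschitz by \eqref{eq:lower}, which is condition
(ii).  The statement about the Hausdorff metric is part of
Proposition~\ref{prop:speed}.
\end{proof}

\subsection{Compactness of the inner distances}

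\begin{proof}[Proof of Corollary~\ref{cor:compact}]
We may assume that $X$ is not a point.  Let $\widetilde Y$ be the disjoint union,
over the irreducible components of $X$, of the spaces $Y$ if $q<\infty$, or of the
spaces $Y^{\con}$ if $q=\infty$.  Let $f:\widetilde Y\to X$ be the natural
holomorphic surjection.  Since $W_q$ is weakly lower semicontinuous,
Proposition~\ref{prop:speed}(2) passes to the completion.  Projecting geodesics,
we get
\begin{equation}\label{eq:project}
  W_q^{\rm in}(f(y),f(y'))\le\bar d_q(y,y')
\end{equation}
for $y,y'$ in the same component of $\widetilde Y$.  As $X$ is connected,
$W_q^{\rm in}$ is finite.  It separates points because it dominates $W_q$.  The map
$f$ is a quotient map, so by \eqref{eq:project} the identity
$X\to(X,W_q^{\rm in})$ is continuous.  By compactness it is a homeomorphism.

Let $q<\infty$.  By \eqref{eq:project} and continuity, the estimate of
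Proposition~\ref{prop:cell} holds for $W_q^{\rm in}$ on the closure in $X$ of each
piece.  Taken over all irreducible components, finitely many such closures cover a
neighborhood of any given point.  The chain argument used for
\eqref{eq:connected} gives $W_q^{\rm in}\le C\psi_{q,k}(\ell_X)$.

For $q=\infty$, let $E=\{(y,y'):f(y)=f(y')\}$.  The \L{}ojasiewicz inequality
\cite[Section~6]{BiMi}, applied in finitely many charts, gives
$\dist((y,y'),E)\le Ch_X(f(y),f(y'))^{\kappa'}$ for some $\kappa'>0$.  When the
right side is small, let $(y_1,y_1')$ be a nearest point of $E$.  Then
\[
 W_\infty^{\rm in}(f(y),f(y'))\le\bar d_\infty(y,y_1)+\bar d_\infty(y_1',y'),
\]
and the H\"older bound of Theorem~\ref{thm:conormal} completes the proof.
\end{proof}

\section{Plane curve models}\label{sec:models}

Both models concern curves close to a multiple line.  Moving a branch point along
the line costs an amount comparable to $\psi_{q,k}$ for finite $q$, and a fixed
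amount for $q=\infty$.

\subsection{Optimality of the modulus}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Fix an integer $l\ge qk$.  Let $X$ be the closure of the family of degree-$k$
curves with affine equations
\[
  f=(w-\eps)^k-\eps^lz+s=0,\qquad(\eps,s)\in\C^2 .
\]
The coefficients of $w^k$, $w^{k-1}$, and $1$ are $1$, $-k\eps$, and
$(-\eps)^k+s$.  So this is a closed embedding of $\C^2$ in an affine chart of
$P_{2,k}$, and $\C^2$ is a Zariski-open subset of $X_{\rm reg}$.  Take
$B\subset\{\eps\ne0\}\subset\C^2$, and write
\[
  s=\eps^la,\qquad u=w-\eps,\qquad\tau=|\eps|^l .
\]
For small $\eps_0>0$ put $\delta=\eps_0^l$.  We bound $F_q$ from below on the
region
\[
 \mathcal R=\{|\eps-\eps_0|\le\eps_0/2,\ |a|\le1\},
\]
where $\tau\asymp\delta$.  Constants are independent of $\eps_0$.

We use only the part $|z-a|\le1$ of the curve.  It is parametrized by
$z=a+u^k/\eps^l$ with $|u|\le\tau^{1/k}\le|\eps|$, and the Fubini--Study metric is
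comparable there to the Euclidean one.  For a velocity $(\dot\eps,\dot a)$,
\begin{equation}\label{eq:model}
 |N|\asymp\frac{|\dot f|}{|\nabla f|}\asymp
 \frac{\bigl|\eps^l\dot a-(k+lu/\eps)\,u^{k-1}\dot\eps\bigr|}{|u|^{k-1}+\tau}.
\end{equation}
Over the annulus $1/2\le|z-a|\le1$ we have $|\nabla f|\asymp|f_w|$.  Thus
$|N|\asymp|\dot w_j|$ on each of the $k$ sheets $w_j(z)$.  Since
$\sum_jw_j=k\eps$, integration over the annulus gives
$|\dot\eps|\le CF_1\le CF_q$.

The term of \eqref{eq:model} containing $\dot\eps$ is $O(|\dot\eps|)$.  The area
element of the curve is comparable to $(1+|u|^{k-1}/\tau)^2\,dA(u)$.  Hence
\[
 CF_q^q\ge|\dot a|^q\int_{|u|\le\tau^{1/k}}
   \Bigl(1+\frac{|u|^{k-1}}\tau\Bigr)^{2-q}dA(u)
 =|\dot a|^q\,\tau^{2/(k-1)}\int_{|\zeta|\le T}(1+|\zeta|^{k-1})^{2-q}\,dA(\zeta),
\]
where $T=\tau^{-1/(k(k-1))}$.  The last integral is comparable to
$T^{2k-q(k-1)}$ if $q<q_k$, to $\log T$ if $q=q_k$, and to $1$ if $q>q_k$.  In all
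three cases,
\[
  F_q\ge c\bigl(|\dot\eps|+\psi_{q,k}(\delta)|\dot a|\bigr)
  \quad\text{on }\mathcal R\cap B .
\]

Let $y$ and $y'$ be the points with $\eps=\eps_0$ and with $a=0$ and $a=2$,
respectively.  Then $\ell_Y(y,y')\asymp\delta$.  Every path from near $y$ to near
$y'$ leaves $\mathcal R$, so
\[
 \bar d_q(y,y')\ge c\min\{\delta^{1/l},\psi_{q,k}(\delta)\}
 \ge c'\psi_{q,k}(\delta).
\]
The last inequality uses $l\ge qk$.  Letting $\eps_0\to0$ proves the assertion.
\end{proof}

\subsection{Complete conics}

\begin{corollary}\label{cor:conics}
For $d\ge2$, the $d_\infty$ completion of the space of smooth plane curves of
degree $d$ is the normalization of
\[
  \overline{\{(C,C^\vee):C\text{ smooth}\}}\subset P_{2,d}\times P_{2,d(d-1)},
\]
where $C^\vee$ is the dual curve.  For $d=2$ it is the variety of complete conics,
so the completion points over each double line form a projective plane.
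\end{corollary}
\begin{proof}
Here $\hM$ is the flag variety, with a second projection $\check\pi$ to the dual
plane.  The integral of the semipositive form $i\theta\wedge\bar\theta$ vanishes on
conormal cycles, and hence on every $\Lambda\in X^{\con}$.  So $\theta$ vanishes
along each component of $\Lambda$.  Such a component is either a fiber of $\pi$ or
the conormal curve of its image.  Therefore
\[
  \Lambda=\Lambda(\pi_*\Lambda)+\sum_xn_x\,[\pi^{-1}(x)] .
\]
The map $\check\pi$ sends the fibers of $\pi$ isomorphically onto distinct lines.
Thus $\pi_*\Lambda$ and $\check\pi_*\Lambda$ determine $\Lambda$.

Pushforward of cycles is holomorphic, and $\check\pi_*\Lambda(C)=C^\vee$ for
smooth $C$.  So $(\pi_*,\check\pi_*)$ is a holomorphic bijection from $X^{\con}$
onto the closure in the statement, and the two spaces have the same normalization.
Now apply Theorem~\ref{thm:conormal}.  For $d=2$ the closure is the classical
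variety of complete conics.  It is the blow-up of $\PP^5$ along the Veronese
surface of double lines, and in particular it is smooth.
\end{proof}

\end{document}
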